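\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The $\ell^p$ spectrum of graphs with unbounded jumps]{On the $\ell^p$ spectrum of Laplacians on graphs with unbounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact relation between volume growth and decay of long jumps which makes the $\ell^p$ spectrum of a graph Laplacian independent of $p$. For an arbitrary intrinsic metric and a uniform volume bound $V$ it reads $\int^\infty dr/(r\log V(r))=\infty$. Whenever the relation fails, there is a tree whose $\ell^p$ spectrum contains a disc for every $p\ne2$. Thus uniform subexponential growth alone is not sufficient. The criterion contains the theorem of Bauer, Hua and Keller as an endpoint and covers all semibounded magnetic Schr\"odinger operators. We also prove a converse of their theorem on every connected graph of bounded degree, and we locate the critical decay of jumps on lattices and groups.
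\end{abstract}

\maketitle

\section{Introduction}

Hempel and Voigt \cite{HV} proved that the $L^p$ spectrum of a large class of Schr\"odinger operators on $\R^N$ does not depend on $p$. Sturm \cite{St} did the same for elliptic operators on manifolds with a lower Ricci bound and uniformly subexponential volume growth. An abstract version based on exponentially weighted estimates is due to Kunstmann and Vogt \cite{KV}. For weighted graphs, Bauer, Hua and Keller \cite{BHK} obtained $p$-independence from uniform subexponential growth in an intrinsic metric of finite jump size. Recently Bartmann and Keller \cite[Theorem~4.4]{BK} extended this to magnetic Schr\"odinger operators with form bounded potential, again for finite jump size. These hypotheses force the number of neighbors of a vertex to be bounded, so they exclude long-range operators.

It is natural to ask whether the bound on the jump size can be dropped. We show that it cannot, and we determine exactly what can replace it. Suppose that the jumps have a bounded $e^{\phi}$-moment for a concave function $\phi$, and that balls grow at most like $V$. Let $r_n$ be the first radius at which $V(r)\le e^{r/n}$. These data guarantee $p$-independence if and only if
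\[
\sum_n\phi'(r_n)=\infty .
\]
The function $V$ is only assumed to be nondecreasing and unbounded. Linear $\phi$ gives back the theorem of \cite{BHK}. Logarithmic $\phi$ corresponds to arbitrary intrinsic metrics. There, growth $r^{\log\log r}$ still gives $p$-independence, while growth $r^{(\log\log r)^2}$ does not.

For bounded operators the problem is related to noncommutative Wiener lemmas. On spaces of polynomial growth, such lemmas were proved by Barnes \cite{Ba}, Gr\"ochenig and Leinert \cite{GL} and Sun \cite{Su} for weights growing at least like a power. Tessera \cite{Te} showed that some weight is needed. For groups of intermediate growth, sufficient conditions with subexponential weights are found in \cite{SS,CW}. Omland \cite{Om} recently showed that for a finitely generated group which is not virtually nilpotent, the unweighted algebra $\ell^1$ always contains selfadjoint elements with non-real spectrum. To our knowledge, the exact threshold between decay and growth was not known even on $\Z^N$.

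Following Hulanicki \cite{Hu}, we compare spectral radii on $\ell^1$ and $\ell^2$. The comparison of $K^{2n}$ with $K^n$ in a weighted norm goes back to Pytlik \cite{Py}, and auxiliary weights are used in \cite{GL}. Our main new step is to split the weight into one piece per scale and to spend the pieces one after another. The counterexamples are binary trees with long, weak edges placed at the same scales.

Section~\ref{s:setup} contains the setting and the main results, and Section~\ref{s:prelim} the auxiliary estimates. Sufficiency of the criterion is proved in Section~\ref{s:div} and necessity in Section~\ref{s:conv}. The last two sections show optimality on a space given in advance: Section~\ref{s:degree} treats graphs of bounded degree and Section~\ref{s:groups} treats groups.

\section{Set up and main results}\label{s:setup}

\subsection{Graphs}
Let $X$ be a countable set and $m:X\to(0,\infty)$ a measure. As in \cite{KL,BHK}, a \emph{graph} $(b,c)$ consists of a symmetric function $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$, and a function $c:X\to[0,\infty)$. Pairs with $b(x,y)>0$ are called edges.

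In a \emph{magnetic graph} $(b,o,c)$ the function $c$ may take any real values, and $o:X\times X\to\C$ satisfies $|o|=1$ and $o(y,x)=\overline{o(x,y)}$. A graph is a magnetic graph with $o\equiv1$ and $c\ge0$. All our counterexamples are graphs.

\subsection{Moments of jumps and volume growth}
Let $d:X\times X\to[0,\infty)$ be a pseudo metric with closed balls $B_r(x)$. It is \emph{intrinsic} \cite{FLW} if $\sum_yb(x,y)d(x,y)^2\le m(x)$ for all $x$. Its \emph{jump size} is the supremum of $d$ over the edges. In general we assume neither that $d$ is intrinsic nor that the jump size is finite.

A \emph{gauge} is a concave, nondecreasing Lipschitz function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. We write $\phi'$ for its right derivative. A \emph{growth function} is a nondecreasing function $V:[0,\infty)\to[e,\infty)$. Our hypotheses are
\begin{gather}
M:=\sup_{x\in X}\frac1{m(x)}\sum_{y\in X}b(x,y)\,\big(1\wedge d(x,y)\big)^2e^{\phi(d(x,y))}<\infty,\tag{M}\label{M}\\
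m(B_r(x))\le V(r)\,m(x)\qquad\text{for all }x\in X,\ r\ge0.\tag{G}\label{G}
\end{gather}
\emph{Uniform subexponential growth} in the sense of \cite{BHK} means that \eqref{G} holds for some $V$ with $\log V(r)=o(r)$. Let
\[
r_n=\inf\{r\ge0\mid V(r)\le e^{r/n}\}\in[n,\infty],\qquad n\ge1 .
\]
With the convention that $\phi'(r_n)=0$ if $r_n=\infty$, our criterion is
\begin{equation}
\sum_{n\ge1}\phi'(r_n)=\infty.\tag{S}\label{S}
\end{equation}

\subsection{Forms and Laplacians}
We write $\ell^p=\ell^p(X,m)$, $p^*$ for the conjugate exponent, and $\|\cdot\|_{p,p}$ for the operator norm on $\ell^p$. On the space $C_c(X)$ of finitely supported functions let
\[
Q(f)=\frac12\sum_{x,y\in X}b(x,y)|f(x)-o(x,y)f(y)|^2+\sum_{x\in X}c(x)|f(x)|^2 .
\]
We always assume that $Q$ is bounded from below in $\ell^2$, which is automatic for graphs. Let $L_2$ be the selfadjoint operator associated with the closure of $Q$. For $p<\infty$ let $-L_p$ be the generator of the extension of $e^{-tL_2}$ to $\ell^p$, and let $L_\infty=L_1^*$. For graphs these operators always exist \cite{KL}. For magnetic graphs with \eqref{M} and \eqref{G} their existence is shown in Lemma~\ref{l:heat}.

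We denote the spectrum and the resolvent set by $\si(L_p)$ and $\rho(L_p)$. By duality, $\si(L_{p^*})$ is the complex conjugate of $\si(L_p)$. If $c/m$ and $\sum_yb(\cdot,y)/m$ are bounded, then every $L_p$ is bounded and acts as
\[
Lf(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)\big(f(x)-o(x,y)f(y)\big)+\frac{c(x)}{m(x)}f(x).
\]

\subsection{Main results}

\begin{thm}\label{t:main}
Let $\phi$ be a gauge and $V$ a growth function which satisfy \eqref{S}. Then every magnetic graph with \eqref{M} and \eqref{G} satisfies
\[
\si(L_p)=\si(L_2)\qquad\text{for all }p\in[1,\infty].
\]
\end{thm}

If $V$ is bounded, then \eqref{G} forces $X$ to be finite. In all other cases \eqref{S} is also necessary.

\begin{thm}\label{t:sharp}
Let $\phi$ be a gauge and $V$ an unbounded growth function for which \eqref{S} fails. Then there is a weighted tree with $m\equiv1$, $c\equiv0$ and vertex degrees at most $4$, together with a path metric $d$, such that \eqref{G} holds,
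\[
\sum_{y\in X}b(x,y)e^{\phi(d(x,y))}\le1\qquad\text{for all }x\in X,
\]
and $\si(L_p)$ contains an open disc for every $p\in[1,\infty]\setminus\{2\}$.
\end{thm}

We single out two choices of $\phi$.

\begin{cor}\label{c:intrinsic}
For a growth function $V$ the following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\int_1^\infty\frac{dr}{r\log V(r)}=\infty$.
\item[(ii)] Every graph which satisfies \eqref{G} for some intrinsic metric has $\si(L_p)=\si(L_2)$ for all $p\in[1,\infty]$.
\end{itemize}
If \textup{(i)} fails, then one such graph has non-real $\ell^p$ spectrum for all $p\neq2$.
\end{cor}

\begin{cor}\label{c:linear}
Suppose that a magnetic graph satisfies \eqref{M} with $\phi(r)=\eps r$ for some $\eps>0$, and \eqref{G} with $\liminf_{r\to\infty}r^{-1}\log V(r)=0$. Then $\si(L_p)=\si(L_2)$ for all $p\in[1,\infty]$.
\end{cor}

\begin{Remark}
(a) An intrinsic metric of finite jump size satisfies \eqref{M} with $\phi(r)=r$. So Corollary~\ref{c:linear} contains \cite[Theorem~2.1]{BHK}. Subexponential growth is now needed only along a sequence of radii. In contrast to \cite{BK}, no form bound on the potential is required.

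(b) In Corollary~\ref{c:intrinsic}, growth $V(r)=r^{(\log\log r)^a}$ for large $r$ is admissible exactly when $a\le1$. Hence the theorem of \cite{BHK} is false without the assumption on the jump size.

(c) Let $\phi(r)=r\wedge r^\alpha$ with $0<\alpha<1$, and let $\log V(r)=r^\alpha(\log r)^a$ for large $r$. By Lemma~\ref{l:radii} below, \eqref{S} holds exactly when $a\le 1$.
\end{Remark}

\section{Preliminaries}\label{s:prelim}

\subsection{The growth condition}
From now on let
\[
v=\log V\ge1,\qquad R_k=r_{2^k},\quad k\ge0 .
\]

\begin{lemma}\label{l:radii}
\begin{itemize}
\item[(a)] We have $v(r)>2^{-k}r$ for $r<R_k$. If $R_k<\infty$, then $v(R_k)=2^{-k}R_k$. Moreover, $R_{k+1}\ge2R_k$.
\item[(b)] Condition \eqref{S} is equivalent to $\sum_k2^k\phi'(R_k)=\infty$.
\item[(c)] Condition \eqref{S} implies
\begin{equation}\label{e:int}
\int_1^\infty\frac{\phi'(r)}{\log V(r)}\,dr=\infty .
\end{equation}
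The converse holds if $r^\delta\phi'(r)$ is eventually nonincreasing for some $\delta>0$. It also holds if $v(r)$ is comparable to $\log r$ for large $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim is the definition of $R_k$. Since $v$ is monotone, it gives $v(R_k)\ge2^{-k}R_k$. There are radii $r\ge R_k$ arbitrarily close to $R_k$ with $v(R_k)\le v(r)\le2^{-k}r$, which gives equality. If $R_{k+1}<\infty$, then $R_{k+1}=2^{k+1}v(R_{k+1})\ge2^{k+1}v(R_k)=2R_k$.

(b) This is Cauchy condensation, since $\phi'(r_n)$ is nonincreasing in $n$.

(c) Under \eqref{S} all $R_k$ are finite. The intervals $(R_k/2,R_k)$ are disjoint, and the integral of $\phi'/v$ over the $k$th one is at least $2^{k-1}\phi'(R_k)$. This gives \eqref{e:int}.

Next assume \eqref{e:int} and let $r^\delta\phi'(r)$ be eventually nonincreasing. Then $\int_1^\infty\phi'(r)r^{-1}dr<\infty$, so all $R_k$ are finite by (a). For large $k$,
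\[
\int_{R_k}^{R_{k+1}}\frac{\phi'(r)}{v(r)}\,dr\le2^{k+1}\int_{R_k}^\infty\frac{\phi'(r)}r\,dr\le\frac{2^{k+1}}\delta\phi'(R_k),
\]
and \eqref{S} follows from (b).

Finally, if $v(r)$ is comparable to $\log r$, then $r_n\le Cn\log n$ for large $n$. The substitution $r=Ct\log t$ shows that \eqref{e:int} implies $\int^\infty\phi'(Ct\log t)\,dt=\infty$, and hence \eqref{S}.
\end{proof}

\begin{proof}[Proof of the corollaries from Theorems~\ref{t:main} and~\ref{t:sharp}]
For $\phi(r)=\eps r$, condition \eqref{S} says that all $r_n$ are finite. This gives Corollary~\ref{c:linear}.

For Corollary~\ref{c:intrinsic} take $\phi(r)=2\log(1+r)$. By Lemma~\ref{l:radii}(c), \eqref{S} is equivalent to (i). Every intrinsic metric satisfies \eqref{M}, because $(1\wedge r)^2(1+r)^2\le4r^2$. If (i) fails, then $V$ is unbounded, and the metric of Theorem~\ref{t:sharp} is intrinsic because $r^2\le e^{\phi(r)}$.
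\end{proof}

As observed in \cite[Lemma~3.1]{BHK}, \eqref{G} makes all balls finite. Indeed, $m(y)\ge m(x)/V(r)$ for $y\in B_r(x)$, so $\#B_r(x)\le V(r)^2$.

\subsection{Kernels}
A bounded operator $A$ on $\ell^2$ has the kernel $A(x,y)=A1_y(x)/m(y)$. For a gauge $\psi$ let
\[
\|A\|_{[\psi]}=\sup_{y\in X}\sum_{x\in X}|A(x,y)|\,e^{\psi(d(x,y))}m(x).
\]
Then $\|A\|_{1,1}=\|A\|_{[0]}\le\|A\|_{[\psi]}$. Gauges are subadditive and nondecreasing, so
\[
\|AB\|_{[\psi]}\le\|A\|_{[\psi]}\|B\|_{[\psi]}.
\]
The operators with $\|A\|_{[\psi]}<\infty$ form a unital Banach algebra $\A_\psi$ with norm $\|\cdot\|_{2,2}\vee\|\cdot\|_{[\psi]}$. Since $\|A(\cdot,y)\|_2\le m(y)^{-1/2}\|A\|_{2,2}$, the Cauchy--Schwarz inequality and \eqref{G} give
\begin{equation}\label{e:CS}
\sum_{x\in B_r(y)}|A(x,y)|\,m(x)\le V(r)^{1/2}\|A\|_{2,2}.
\end{equation}

\subsection{Heat kernel estimates}
We treat the long jumps as a bounded perturbation. For the short jumps we use the standard Davies--Gaffney argument, compare \cite[Section~2.3]{BK}.

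\begin{lemma}\label{l:heat}
Assume \eqref{M} and \eqref{G}. Then $Q$ is closable, the semigroup $e^{-tL_2}$ extends consistently to strongly continuous semigroups on $\ell^p$, $1\le p<\infty$, and $(L_2+\lm)^{-1}\in\A_\phi$ for all large $\lm$.
\end{lemma}

\begin{proof}
\emph{Step 1: Long jumps.} Let $b_0=b1_{\{d\le1\}}$ and $b_1=b-b_0$. The operator
\[
Wf(x)=\frac1{m(x)}\sum_yb_1(x,y)\big(f(x)-o(x,y)f(y)\big)
\]
has a Hermitian kernel and $\|W\|_{[\phi]}\le2M$. By Schur's test it is bounded on every $\ell^p$. The form $Q_0$ of $(b_0,o,c)$ equals $Q-\langle W\cdot,\cdot\rangle$, so it is bounded from below.

Since balls are finite, $b_0$ is locally finite. Thus $Q_0$ is the form of a symmetric operator on $C_c(X)$. Let $H$ be its Friedrichs extension. It follows that $Q$ is closable and $L_2=H+W$.

\emph{Step 2: Exponential weights.} Let $\beta>0$, and let $\omega:X\to\R$ be bounded with $|\omega(x)-\omega(y)|\le\beta d(x,y)$ whenever $d(x,y)\le1$. For $f\in C_c(X)$,
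\[
Q_0(f)-\re Q_0(e^{-\omega}f,e^\omega f)=\sum_{x,y}b_0(x,y)\big(\cosh(\omega(x)-\omega(y))-1\big)\re\big(o(x,y)f(y)\overline{f(x)}\big).
\]
We have $\cosh(\beta t)-1\le t^2(\cosh\beta-1)$ for $0\le t\le1$. So the right hand side is at most $M(\cosh\beta-1)\|f\|_2^2$. Hence there is $\kappa$, depending on $\beta$ but not on $\omega$, with
\[
\re Q_0(e^{-\omega}f,e^\omega f)\ge-\kappa\|f\|_2^2 .
\]
For finite $F\subseteq X$, let $H_F$ be the operator of $Q_0$ restricted to functions supported in $F$. Differentiating $\|e^\omega e^{-tH_F}1_y\|_2^2$ in $t$ shows that it is at most $e^{2\kappa t}\|e^\omega1_y\|_2^2$ for $y\in F$. Since $C_c(X)$ is a form core, $e^{-tH_F}$ converges strongly to $e^{-tH}$ along an exhaustion of $X$, see \cite[Proposition~2.20]{GKS}. Therefore
\begin{equation}\label{e:DG}
\|e^\omega e^{-tH}1_y\|_2\le e^{\kappa t}e^{\omega(y)}m(y)^{1/2}.
\end{equation}

\emph{Step 3: Short jumps.} Fix $y$. Let $\tau(x)\in[0,\infty]$ be the infimum of $\sum_id(x_{i-1},x_i)$ over all chains from $y$ to $x$ whose steps have length at most $1$. Then $\tau\ge d(\cdot,y)$. Put $E_k=\{\tau<k\}$ for $k\ge1$.

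Every point of $E_{k+1}$ is within distance $2$ of $E_k$. To see this, take a chain of length less than $k+1$ and consider the last vertex at which its partial length is less than $k$. As $E_1\subseteq B_1(y)$, condition \eqref{G} and induction give $m(E_k)\le V(2)^km(y)$.

Let $h_t=e^{-tH}1_y/m(y)$. Apply \eqref{e:DG} to $\omega=\beta(\tau\wedge k)$ and let $k\to\infty$. We find that $h_t$ vanishes where $\tau=\infty$, and that $\|e^{\beta\tau}h_t\|_2\le e^{\kappa t}m(y)^{-1/2}$. Choose $a>0$ with $\phi(r)\le ar$, and then $\beta$ with $e^{2(\beta-a)}>V(2)$. By Cauchy--Schwarz,
\begin{equation}\label{e:L1}
\sum_{\tau(x)<\infty}|h_t(x)|e^{a\tau(x)}m(x)\le e^{\kappa t}\Big(\sum_{k\ge1}V(2)^ke^{-2(\beta-a)(k-1)}\Big)^{1/2}=:Ce^{\kappa t}.
\end{equation}
The constants do not depend on $y$, so $\|e^{-tH}\|_{[\phi]}\le Ce^{\kappa t}$.

\emph{Step 4: Conclusion.} The sets $E_k$ are finite. So \eqref{e:L1} and pointwise convergence give $h_t\to h_0$ in $\ell^1$ as $t\to0$. By symmetry and interpolation, $e^{-tH}$ extends to strongly continuous semigroups on $\ell^p$, $p<\infty$. The Dyson--Phillips series for the bounded perturbation $W$ gives the same for $e^{-tL_2}$.

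The Laplace transform yields $\|(H+\lm)^{-1}\|_{[\phi]}\le C/(\lm-\kappa)$ for large $\lm$. Hence
\[
(L_2+\lm)^{-1}=\sum_{j\ge0}\big(-(H+\lm)^{-1}W\big)^j(H+\lm)^{-1}
\]
converges in $\A_\phi$ when $\lm$ is large.
\end{proof}

\section{Proof for divergent series}\label{s:div}

The core of Theorem~\ref{t:main} is the following bound on the $\ell^1$ spectral radius.

\begin{pro}\label{p:radius}
Assume \eqref{G} and \eqref{S}. Then every $K\in\A_\phi$ satisfies
\[
\lim_{n\to\infty}\|K^n\|_{1,1}^{1/n}\le\|K\|_{2,2}.
\]
\end{pro}

\begin{proof}
We may assume $\|K\|_{2,2}=1$. Fix $\eps\in(0,1)$.

\emph{Step 1: Scales.} By \eqref{S} all $R_k$ are finite. Let $n_k$ be the power of two with
\[
v(R_k)\le\eps n_k<2v(R_k),
\]
and put $s_k=R_k/n_k$. The $n_k$ are nondecreasing and $n_k\ge1/\eps>1$. Lemma~\ref{l:radii}(a) gives $\eps2^{k-1}<s_k\le\eps2^k$, so the $s_k$ are increasing.

For $N\ge1$ let $c_k=\phi'(R_k)-\phi'(R_{k+1})$ for $0\le k<N$, and let $c_N=\phi'(R_N)$. These numbers are nonnegative. Comparing right derivatives shows
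\[
\sum_{k=0}^Nc_k\,(t\wedge R_k)\le\phi(t),\qquad t\ge0 .
\]
Summation by parts gives
\[
\sum_{k=0}^Nc_ks_k\ge\frac\eps2\sum_{k=0}^N2^kc_k\ge\frac\eps4\sum_{k=0}^N2^k\phi'(R_k).
\]
By Lemma~\ref{l:radii}(b), we can fix $N$ such that $\sum_{k=0}^Nc_ks_k\ge\log\|K\|_{[\phi]}$.

For the rest of the proof $k$ runs through $\{0,\dots,N\}$ and $n$ through $\{1,2,4,\dots\}$. Define
\[
\psi_n(t)=\sum_{k:\,n_k>n}c_k\,(t\wedge R_k),\qquad g_n=\sum_{k:\,n_k>n}c_ks_k,\qquad a_n=e^{-ng_n}\|K^n\|_{[\psi_n]} .
\]
Each $\psi_n$ is a gauge. We have $a_1\le1$ by the choice of $N$, and $a_n=\|K^n\|_{1,1}$ for $n\ge n_N$.

\emph{Step 2: Doubling.} Let $I=\{k\mid n_k=2n\}$. If $I$ is empty, then $\psi_{2n}=\psi_n$ and $g_{2n}=g_n$, so $a_{2n}\le a_n^2$. If $I$ is not empty, we claim that
\begin{equation}\label{e:doubling}
a_{2n}\le a_n^2+e^{\eps n}.
\end{equation}
Let $j=\max I$. For $t>R_j$ we have
\[
\psi_n(t)-\psi_{2n}(t)=\sum_{k\in I}c_kR_k=2n(g_n-g_{2n}),
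\]
that is, $\psi_{2n}(t)-2ng_{2n}=\psi_n(t)-2ng_n$. For $t\le R_j$, monotonicity of $(s_k)$ gives
\[
\psi_{2n}(t)\le\sum_{k>j}c_kR_j=2n\sum_{k>j}c_ks_j\le2ng_{2n}.
\]
Split the sum which defines $\|K^{2n}\|_{[\psi_{2n}]}$ according to whether $d(x,y)>R_j$ or $d(x,y)\le R_j$. Using \eqref{e:CS} for the second part, we obtain
\[
a_{2n}\le e^{-2ng_n}\|K^{2n}\|_{[\psi_n]}+V(R_j)^{1/2}\|K^{2n}\|_{2,2}\le a_n^2+e^{\eps n_j/2}.
\]
Since $n_j=2n$, this is \eqref{e:doubling}.

\emph{Step 3: Iteration.} Let $\alpha_n=\eps\vee(n^{-1}\log a_n)$, so that $\alpha_1=\eps$. By Step~2, $\alpha_{2n}\le\alpha_n$ if $I$ is empty, and $\alpha_{2n}\le\alpha_n+(\log2)/(2n)$ otherwise. The second case occurs only when $2n\ge1/\eps$. Summing a geometric series gives $\alpha_n\le3\eps$ for all $n$.

Thus $\|K^n\|_{1,1}\le e^{3\eps n}$ for all powers of two $n\ge n_N$. The limit in the statement exists by submultiplicativity, and $\eps$ was arbitrary.
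\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By duality it suffices to treat $p\in[1,2]$. Take $\lm$ so large that $G=(L_2+\lm)^{-1}$ lies in $\A_\phi$ and is consistent with $(L_p+\lm)^{-1}$. This is possible by Lemma~\ref{l:heat} and the Laplace transform.

Let $z\in\rho(L_2)$. The operator
\[
A=1-(z+\lm)G=(L_2-z)G
\]
is invertible on $\ell^2$, and both $A$ and $A^*=1-(\bar z+\lm)G$ belong to $\A_\phi$. So $K=1-\|A\|_{2,2}^{-2}A^*A$ belongs to $\A_\phi$ and has $\|K\|_{2,2}<1$. By Proposition~\ref{p:radius}, the series
\[
A^{-1}=\|A\|_{2,2}^{-2}\sum_{n\ge0}K^nA^*
\]
converges in operator norm on $\ell^1$ as well as on $\ell^2$. By interpolation and density, the extension $A_p$ of $A$ to $\ell^p$ is invertible, and its inverse is consistent with $A^{-1}$. Since $L_p-z=A_p(L_p+\lm)$, we conclude that $z\in\rho(L_p)$ and that $(L_p-z)^{-1}$ is consistent with $(L_2-z)^{-1}$.

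Conversely, let $\xi\in\rho(L_p)$. We may assume that $\xi$ is real. By the first part, $\|(L_2-z)^{-1}\|_{p,p}\le C$ for all non-real $z$ in a small disc around $\xi$. Taking adjoints gives the same bound on $\ell^{p^*}$, and interpolation gives it on $\ell^2$. Hence these $z$ have distance at least $1/C$ from $\si(L_2)$, and so $\xi\in\rho(L_2)$.
\end{proof}

\section{Proof for convergent series}\label{s:conv}

Let $T$ be the rooted binary tree, with $2^i$ vertices in generation $i\ge0$. An edge has \emph{level} $i$ if it joins the generations $i-1$ and $i$. The next lemma uses the familiar reduction of a spherically symmetric tree to a three term recursion. It shows that weak edges do not destroy the non-real eigenvalues of $T$, provided they are rare enough.

\begin{lemma}\label{l:tree}
Let $m\equiv1$ and $c\equiv0$ on $T$. Let the edges of level $i$ have weight $\beta e^{-t_i}$, where $\beta>0$, $t_i\ge0$ and $t_1+\dots+t_N\le\eta N$ for all $N$. Suppose that $p\in(2,\infty]$ and $z\in\C$ satisfy
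\begin{equation}\label{e:disc}
|z-3|+4\eta<\Big(\frac12-\frac1p\Big)\log2 .
\end{equation}
Then $Lf=\beta zf$ has a solution $f\neq0$ which vanishes at the root and whose $\ell^p$ norm on generation $N$ decays exponentially in $N$.
\end{lemma}

\begin{proof}
Put $a_i=e^{-t_i}$. Let $u_0=0$ and $u_1=1$, and define $u_{i+1}$ by
\[
a_i(u_i-u_{i-1})+2a_{i+1}(u_i-u_{i+1})=zu_i,\qquad i\ge1 .
\]
On generation $i$, let $f=u_i$ in one of the two branches at the root and $f=-u_i$ in the other. Then $Lf=\beta zf$ holds everywhere, including the root.

The numbers $y_i=2^{i/2}u_i$ satisfy
\[
\sqrt2\,a_{i+1}y_{i+1}=(a_i+2a_{i+1}-z)y_i-\sqrt2\,a_iy_{i-1}.
\]
Since $0\le1-a_i\le t_i$, we have $|a_i+2a_{i+1}-z|\le|z-3|+t_i+2t_{i+1}$. So $Y_i=|y_i|\vee|y_{i-1}|$ obeys
\[
Y_{i+1}\le e^{t_{i+1}}\big(1+|z-3|+t_i+2t_{i+1}\big)Y_i\le e^{|z-3|+t_i+3t_{i+1}}Y_i .
\]
Hence $|y_N|\le\sqrt2\,e^{(|z-3|+4\eta)N}$. The $\ell^p$ norm of $f$ on generation $N$ is $2^{N(1/p-1/2)}|y_N|$, which decays exponentially by \eqref{e:disc}.
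\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We construct a tree with degrees at most $4$ and positive edge lengths. We let $d$ be its path metric and put
\[
b(x,y)=\tfrac14e^{-\phi(d(x,y))}\qquad\text{on the edges}.
\]
The moment bound is then clear. At most $5^N$ vertices lie within $N$ edges of a given vertex. As $\frac9{16}\log5<1$, condition \eqref{G} follows from
\begin{equation}\label{e:paths}
\text{every simple path of length at most $r$ has at most $\tfrac9{16}v(r)$ edges.}
\end{equation}
By duality it suffices to find a disc of eigenvalues for each $p>2$.

\emph{Case 1: $R_k=\infty$ for some $k$.} Then $v(r)>2^{-k}r$ for all $r$. Take $T$ with all edges of length $2^{k+1}$. Then \eqref{e:paths} holds, and Lemma~\ref{l:tree} applies with $\eta=0$.

\emph{Case 2: All $R_k$ are finite.} Then $v(R_k)\to\infty$. Choose $j_0\ge1$ with $v(R_{j_0})\ge16$. For $k\ge j_0$ let $n_k$ be the power of two with
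\[
n_k\le v(R_k)/16<2n_k .
\]
Thus $n_k$ divides $n_{k+1}$, and $n_k\to\infty$. For each $j\ge j_0$ let $T_j$ be a copy of $T$ in which the edges of level $i$ have length
\[
l_j(i)=\max\big(\{R_j\}\cup\{R_k\mid k>j,\ n_k\text{ divides }i\}\big).
\]
Join the roots of $T_j$ and $T_{j+1}$ by an edge whose length $w_j>0$ satisfies $v(w_j)\ge16j$. This defines the tree.

We verify \eqref{e:paths}. Consider a path in $T_j$ which moves away from the root, has $N\ge1$ edges and has length at most $r$. There is $k\ge j$ with $R_k\le r<R_{k+1}$. At least $\lfloor N/n_k\rfloor$ of the edges have length at least $R_k$. By Lemma~\ref{l:radii}(a),
\[
N\le n_k\Big(\frac r{R_k}+1\Big)\le\frac{2n_kr}{R_k}\le\frac{2^{-k}r}8\le\frac{v(r)}4 .
\]
A simple path of length at most $r$ consists of at most two such pieces and of edges between roots. There are at most $v(r)/16$ of the latter, by the choice of $w_j$. This proves \eqref{e:paths}.

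On $T_j$ the weights are $\beta_je^{-t_i}$, where $\beta_j=\frac14e^{-\phi(R_j)}$ and
\[
t_i=\phi(l_j(i))-\phi(R_j)=\sum_{k>j,\ n_k\mid i}\big(\phi(R_k)-\phi(R_{k-1})\big).
\]
Concavity gives $\phi(R_k)-\phi(R_{k-1})\le R_k\phi'(R_{k-1})$, and we have $R_k/n_k\le32\cdot2^k$. Therefore
\[
\frac1N\sum_{i=1}^Nt_i\le\sum_{k>j}\frac{\phi(R_k)-\phi(R_{k-1})}{n_k}\le32\sum_{k>j}2^k\phi'(R_{k-1})=:\eta_j .
\]
Since \eqref{S} fails, $\eta_j\to0$ by Lemma~\ref{l:radii}(b). Given $p>2$, choose $j$ so large that \eqref{e:disc} with $\eta=\eta_j$ describes a nonempty disc. The eigenfunctions from Lemma~\ref{l:tree} lie in $\ell^p$ and vanish at the root of $T_j$. Their extensions by zero are therefore eigenfunctions on the whole tree.
\end{proof}

\section{Graphs of bounded degree}\label{s:degree}

In Theorem~\ref{t:sharp} we were free to choose the space. We now show that the growth assumption of \cite{BHK}, including its uniformity, is necessary on every space of bounded degree.

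Let $(X,E)$ be an infinite connected combinatorial graph with degrees at most $D$. Let $m\equiv1$ and let $d$ be the combinatorial distance. A \emph{weighting} of $E$ is a graph $(b,c)$ with $0<b\le1$ on $E$, $b=0$ elsewhere, and $c$ bounded.

\begin{thm}\label{t:degree}
The following are equivalent.
\begin{itemize}
\item[(i)] $(X,E)$ has uniform subexponential growth.
\item[(ii)] For every weighting, $\si(L_p)=\si(L_2)$ for all $p\in[1,\infty]$.
\item[(iii)] For every weighting, $\si(L_p)\subseteq\R$ for some $p\ne2$.
\end{itemize}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is due to \cite{BHK}, and (ii)$\Rightarrow$(iii) is trivial. Suppose that (i) fails. The sequence $\max_x\#B_r(x)$, $r=1,2,\dots$, is submultiplicative. By Fekete's lemma, there is $\mu>0$ such that it is at least $e^{2\mu r}$ for all $r$.

\emph{Step 1: Disjoint trees.} Let $F\subseteq X$ be finite and let $r$ be large. Take a ball of radius $r$ with at least $e^{2\mu r}$ vertices, and a spanning tree of it formed by shortest paths from the center. Deleting $F$ leaves at most $D\#F+1$ rooted trees of depth at most $r$. One generation of one of them has $N$ vertices, where
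\[
N\ge\frac{e^{2\mu r}-\#F}{(D\#F+1)(r+1)}\ge e^{\mu r}.
\]
Keep only these vertices and their ancestors in that tree. The result avoids $F$ and has $N\ge e^{\mu n}$ leaves, all at the same depth $n\le r$. Moreover $n\ge\mu r/\log D$. By induction we obtain a sequence of pairwise disjoint trees of this kind with $n\to\infty$.

\emph{Step 2: Weights.} In each tree let $N(x)$ be the number of leaves which descend from $x$, with $N(x)=1$ for a leaf. If $y$ is a child of $x$, put $b(x,y)=(N(y)/N(x))^{1/2}$. Give the remaining edges of $E$ weights in $(0,1]$ which tend to zero at infinity. Let $c=D-\sum_yb(\cdot,y)$. Then $L=D-A_0-A_1$, where $A_0$ and $A_1$ are the weighted adjacency operators of the tree edges and of the remaining edges.

\emph{Step 3: Approximate eigenfunctions.} Fix one of the trees. Let $f_k=(N(\cdot)/N)^{1/2}$ on its $k$th generation and $f_k=0$ elsewhere. A direct computation gives $A_0f_k=f_{k-1}+f_{k+1}$ for $0\le k\le n$, where $f_{-1}=f_{n+1}=0$.

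For $z\in\C$ let $y_{-1}=0$, $y_0=1$ and $y_{k+1}=zy_k-y_{k-1}$. Then $f=\sum_{k=0}^ny_kf_{n-k}$ satisfies $(A_0-z)f=-y_{n+1}f_0$. For $p<2$ it follows that
\[
\|(A_0-z)f\|_p\le(1+|z|)^{n+1},\qquad\|f\|_p\ge\|f_n\|_p=N^{1/p-1/2}\ge e^{\mu n(1/p-1/2)} .
\]
Along our sequence of trees we also have $\|A_1f\|_p/\|f\|_p\to0$, because the trees are disjoint. Hence $D-z\in\si(L_p)$ whenever $\log(1+|z|)<\mu(1/p-1/2)$. By duality, $\si(L_p)$ contains a disc for every $p\neq2$, so (iii) fails.
\end{proof}

\section{Lattices and groups}\label{s:groups}

Let $X$ be an infinite finitely generated group with a left invariant word metric $d$. Let $m\equiv1$ and $V(r)=e\vee\#B_r(x)$. The graphs considered on $X$ need not be invariant, and their edges may be arbitrarily long.

\begin{thm}\label{t:groups}
Let $\phi$ be a gauge. Assume that $X$ has polynomial growth, or that $r^\delta\phi'(r)$ is eventually nonincreasing for some $\delta>0$. Then $\si(L_p)=\si(L_2)$ holds for all $p\in[1,\infty]$ and all graphs over $X$ with \eqref{M} if and only if
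\[
\int_1^\infty\frac{\phi'(r)}{\log V(r)}\,dr=\infty .
\]
If the integral converges, then there is a connected graph over $X$ with \eqref{M}, $c\equiv0$ and bounded degrees, such that $\si(L_p)$ contains a disc for every $p\ne2$.
\end{thm}

\begin{proof}
If the integral diverges, apply Lemma~\ref{l:radii}(c) and Theorem~\ref{t:main}. Suppose now that it converges. Let $D_k$ be the least integer radius for which balls have at least $8^{2^k}$ elements. Let $T^{(k)}$ consist of the generations $0,\dots,2^k-1$ of $T$. For $i\ge1$ let $2^{\nu(i)}$ be the largest power of two which divides $i$.

\emph{Step 1: Embedding.} We claim that $T^{(k)}$ can be mapped injectively into $X$ such that every edge of level $i$ has length at most $D_{\nu(i)}$. This is trivial for $k=0$. Let $F$ be an image of $T^{(k)}$ with the root at the identity, so that $\#F<2^{2^k}$.

The tree $T^{(k+1)}$ consists of an upper copy of $T^{(k)}$ and of lower copies attached by the edges of level $2^k$. Map the upper copy to $F$, and place the lower copies one after another as translates $gF$. At any stage the occupied set $U$ has fewer than $4^{2^k}$ elements. The translate $gF$ meets $U$ only if $g\in UF^{-1}$, and this set has fewer than $8^{2^k}$ elements. So an admissible $g$ exists within distance $D_k$ of the image of the parent vertex. Since $\nu(2^k+i)=\nu(i)$ for $0<i<2^k$, the claim follows.

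\emph{Step 2: Weights.} As $X$ is infinite, there are pairwise disjoint translates $F_{j,k}$, $0\le j<k$, of the images of the trees $T^{(k)}$. In $F_{j,k}$ give the edges of level $i$ the weight $\exp(-\phi(D_{\nu(i)\vee j}))$. Add to this positive weights on the edges of the Cayley graph which tend to zero at infinity. The resulting graph is connected, has bounded degrees and satisfies \eqref{M}.

The tree weights in $F_{j,k}$ are $\beta_je^{-t_i}$, where $\beta_j=e^{-\phi(D_j)}$ and $t_i=\phi(D_{\nu(i)\vee j})-\phi(D_j)$. Since $v(r)\le2^l\log8$ for $r<D_l$,
\[
\frac1N\sum_{i=1}^Nt_i\le\sum_{l>j}2^{-l}\big(\phi(D_l)-\phi(D_{l-1})\big)\le(\log8)\int_{D_j}^\infty\frac{\phi'(r)}{v(r)}\,dr=:\eta_j ,
\]
and $\eta_j\to0$.

\emph{Step 3: Approximate eigenfunctions.} Let $p>2$, and choose $j$ so large that \eqref{e:disc} with $\eta=\eta_j$ describes a nonempty disc. For $z$ in this disc, restrict the function of Lemma~\ref{l:tree} to $T^{(k)}$ and transplant it to $F_{j,k}$. The resulting functions $f_k$ have $\ell^p$ norms bounded above and below.

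For the tree weights, the eigenvalue equation fails only on the last generation, and the error tends to zero in $\ell^p$ as $k\to\infty$ by Lemma~\ref{l:tree}. The contribution of the added weights also tends to zero, because the supports are disjoint. Thus $\|(L_p-\beta_jz)f_k\|_p\to0$, and $\beta_jz\in\si(L_p)$. The case $p<2$ follows by duality.
\end{proof}

\begin{eg}
(a) On $\Z^N$ the exact condition is
\[
\int_2^\infty\frac{\phi'(r)}{\log r}\,dr=\infty .
\]
If $e^{\phi(r)}=r^{1/(\log\log r)^a}$ for large $r$, with $a>0$, it holds precisely for $a\le1$. The threshold therefore lies strictly between the power weights of \cite{Ba,GL,Su} and the unweighted case of \cite{Te}.

(b) For the first Grigorchuk group, $\log\log V(r)/\log r$ converges to a number $\alpha_0\approx0.767$, see \cite{EZ}. Let $\phi(r)=r\wedge r^\alpha$ with $0<\alpha<1$. Then \eqref{M} implies $p$-independence if $\alpha>\alpha_0$, and it does not if $\alpha<\alpha_0$.
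\end{eg}

\begin{Remark}
The additional assumption in Theorem~\ref{t:groups} is used only to pass from the integral to \eqref{S}. We do not know whether \eqref{S} is necessary for every gauge on each individual group. For linear gauges it is, by Theorem~\ref{t:degree}.
\end{Remark}

\end{document}
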